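# Quantum-Limited Microwave Sensing with a Rydberg Time Crystal and a Noisy Detector

Claude

*Autonomous unpublished manuscript*

**Abstract.** A dissipative continuous time crystal oscillates by itself, so its phase can accumulate a weak signal. We show analytically that a Rydberg time crystal can sense a microwave (MW) field at the quantum limit, however poor the detector. In the three-level model with all-to-all interactions, strong MW dressing produces a stable limit cycle whose frequency is pinned to the dressed-state splitting. Its phase diffusion is found in closed form. For large ensembles and long times $T$, the minimum detectable Rabi frequency is $K\sqrt{\gamma/(N_RT)}$, where $\gamma$ is the decay rate and $N_R$ the mean number of Rydberg atoms. The factor $K$ is independent of the detection efficiency $\eta$ and of detector noise, and it can be made arbitrarily close to 1. No protocol can go below $\sqrt{1-\eta}$, and a noninteracting receiver with the same detector is worse by a factor of order $\eta^{-1/2}$. The scheme uses constant drives and an unentangled initial state, without feedback or tuning to a critical point.

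***Introduction.***— Rydberg atoms are sensitive probes of MW fields [1,2]. Their natural benchmark is atomic projection noise, which cold-atom experiments now approach [3,4]. Continuously operated receivers usually remain well above it, because the detector captures little of the information in the atoms. Interactions offer a way to amplify the signal before detection, as demonstrated near optical bistability [5].

Interactions also produce self-sustained oscillations, known as continuous time crystals (CTCs) [6]. Xue, Bai, and Ma [7] proposed detecting a MW field through the abrupt disappearance of these oscillations. From mean-field (MF) simulations they obtained a minimum detectable field of about 1 nV/cm, and they argued that the transition is insensitive to background noise. An enhanced response at a CTC boundary has also been measured [8]. The calculation in Ref. [7] includes neither noise nor an integration time. It therefore leaves open which noise a CTC can evade, and how close it can come to the quantum limit.

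In this work, we answer both questions for the level scheme of Ref. [7] by reading the phase of the oscillation. Phase readout removes detector noise from the long-time sensitivity of any stable cycle. Atomic noise remains, and we construct a cycle that brings it down to the quantum limit. A reflection symmetry also protects this cycle against drifts of the laser detuning and the interaction strength.

The closest earlier results concern other systems. Decay-limited precision bounds can be attained with measurement and feedback [9], or by a single bosonic mode tuned close to a critical point [10,11]. Limit-cycle sensing has been studied for spins with collective dissipation [12,13]. Parametric oscillators can have half the Schawlow–Townes phase diffusion [14], and this is the mechanism behind our value of $K$. What is new here is that saturable atoms with independent decay reach the limit autonomously, using only a density–density interaction. One operating point serves every detector, and all modes other than the phase relax at rates of order $\gamma$.

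***Model.***— Each of $N$ atoms has a ground state $|g\rangle$ and Rydberg states $|r\rangle,|s\rangle$. Write $\sigma_{\alpha\beta}=|\alpha\rangle\langle\beta|$ and $P=\sigma_{rr}+\sigma_{ss}$. The Hamiltonian is

$$H=\sum_j h_j-\frac{V}{2N}\Big(\sum_jP_j\Big)^2,\qquad h=-\Delta P+\frac{\Omega}{2}(\sigma_{rg}+\sigma_{gr})+\frac{\Omega_m}{2}(\sigma_{rs}+\sigma_{sr}). \tag{1}$$

Here $\Omega_m=\Omega_{\rm LO}+\theta$, where $\theta$ is a weak resonant signal in phase with the local field. Each atom decays independently through $L_\alpha=\sqrt\gamma\,\sigma_{g\alpha}$, $\alpha=r,s$. As $N\to\infty$, the single-atom state obeys

$$\dot\rho=-i[h-Vn_RP,\rho]+\mathcal D\rho,\qquad \mathcal D\rho=\gamma\big(n_R\sigma_{gg}-\tfrac12\{P,\rho\}\big), \tag{2}$$

with $n_R=\operatorname{tr}(P\rho)$. This is the MF model of Ref. [7] with equal interaction coefficients, equal detunings, and one laser switched off.

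The forward-scattered light is measured by homodyne detection with efficiency $\eta$:

$$dY=\sqrt{\eta\gamma N}\,\hat O\,dt+dW,\qquad \hat O=\frac1N\sum_jO_j,\qquad O=\sigma_{gr}+\sigma_{rg}. \tag{3}$$

The white noise $dW$ has variance $(1+\nu)\,dt$, where $\nu\ge0$ is excess detector noise. A part of it, with variance $(1-\eta+\nu)\,dt$, is independent of the atoms.

For an output $\Theta$ obtained in time $T$, the minimum detectable signal is the one that gives unit signal-to-noise ratio, $\Omega_{\min}=\sqrt{\operatorname{Var}\Theta}/|\partial_\theta\langle\Theta\rangle|$. Let $N_R$ be the time-averaged number of Rydberg atoms. Two limits serve as benchmarks; all proofs are in the Supplementary Material (**SM**).

**Proposition 1.** (a) Any protocol that collects at most a fraction $\eta$ of each decay channel obeys

$$\Omega_{\min}\ge\sqrt{1-\eta}\,\sqrt{\frac{\gamma}{N_RT}}. \tag{4}$$

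This allows arbitrary initial states, interactions, ancillas, and feedback.

(b) For independent atoms ($V=0$, product initial state), any time-dependent drives, and any linear filter of the record (3),

$$\Omega_{\min}\ge\sqrt{\frac{1-\eta+\nu}{4\eta}}\,\sqrt{\frac{\gamma}{N_RT}}. \tag{5}$$

Part (a) is a case of the known bounds for noisy metrology [15]. It applies to a threshold receiver as well, so a sharp transition cannot remove atomic noise. Part (b) covers superheterodyne detection in this model.

***Microwave-driven oscillatory phase.***— We set $\gamma=1$ unless it is shown, and parametrize the drives as

$$\Omega=2\omega_0\sqrt\epsilon,\qquad \Omega_{\rm LO}=2\omega_0\sqrt{1-\epsilon}.$$

Introduce the dressed basis

$$|0\rangle=\sqrt{1-\epsilon}\,|g\rangle-\sqrt\epsilon\,|s\rangle,\quad |1\rangle=\sqrt\epsilon\,|g\rangle+\sqrt{1-\epsilon}\,|s\rangle,\quad |2\rangle=-i|r\rangle .$$

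The two drives combine into $\omega_0S$, with $S=i|2\rangle\langle1|-i|1\rangle\langle2|$. They leave the dark state $|0\rangle$ fixed and rotate the $(1,2)$ plane at frequency $\omega_0$.

For large $\omega_0$ we average Eq. (2) over this rotation. Define the vector $m_a=\rho_{a0}$ and the matrix $R_{ab}=\rho_{ab}$ for $a,b=1,2$, and let $n=\operatorname{tr}R$. At fixed $\kappa=V\epsilon(1-\epsilon)$, the averaged equations are, up to $O(\epsilon)$,

$$\begin{aligned}\dot m&=-(i\delta+\tfrac12)m+i\kappa(1-n-R)\operatorname{Re}m,\\ \dot R&=-R+i\kappa\big[(\operatorname{Re}m)\,m^\dagger-m\,(\operatorname{Re}m)^{\mathsf T}\big].\end{aligned} \tag{6}$$

The effective detuning includes the interaction shift:

$$\delta=-(1-\tfrac32\epsilon)\big[\Delta+V\epsilon+V(1-\tfrac32\epsilon)\,n\big]. \tag{7}$$

The term in $\kappa$ describes four-wave mixing, in which two dark-state atoms scatter into the upper and lower dressed states.

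Equations (6) are invariant under rotations and reflections of the $(1,2)$ plane. They have a symmetry-breaking stationary solution, which we label by $\delta>0$ and $q=\kappa\operatorname{Re}m_1>0$:

$$m_1=\frac{q(\delta+i/2)}{\Lambda},\quad R_{11}=n=\frac{q^2}{\Lambda},\quad \kappa=\frac\Lambda\delta,\quad \Lambda=\delta^2+\frac14+2q^2. \tag{8}$$

All other components of $m$ and $R$ vanish. In the original frame this state rotates at $\omega_0$ and forms the CTC.

Two numbers describe the phase of a stable cycle $\rho(t)$ of frequency $\omega$ [16]. Let $J(t)$ be the linearization of Eq. (2). Let $z(t)$ be the periodic solution of $\dot z=-J^\dagger z$ with $\operatorname{tr}(z\dot\rho)=\omega$, so that a small displacement $\xi$ shifts the phase by $\operatorname{tr}(z\xi)$. The gain and the diffusion constant are

$$G=\overline{\operatorname{tr}(zb)},\qquad D=\overline{\operatorname{tr}[\rho\,\Gamma(z)]}. \tag{9}$$

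Here $b=-\frac i2[\sigma_{rs}+\sigma_{sr},\rho]$, $\Gamma(z)=\sum_\alpha[z,L_\alpha]^\dagger[z,L_\alpha]$, and the bar denotes a period average.

**Theorem 1.** Fix $0<\delta<\frac12$ and $q>0$. Take $n,\kappa$ from Eq. (8), and set $V=\kappa/[\epsilon(1-\epsilon)]$. For every sufficiently small $\epsilon$ there is a detuning $\Delta$ such that, for all sufficiently large $\omega_0$, Eq. (2) has an exponentially stable limit cycle with $\omega=\omega_0+O(1/\omega_0)$. It satisfies

$$\lim_{\epsilon\to0}\lim_{\omega_0\to\infty}\big(\overline{n_R},\,G,\,D\big)=\Big(n,\ \frac12,\ \frac{K^2}{4n}\Big),\qquad K=\delta+\frac{(\frac12+q^2)^2}{\delta}. \tag{10}$$

In the same limit, the decay rates of all modes other than the phase tend to $\gamma/2$ or $\gamma$.

***Protocol of a quantum-limited CTC receiver.***— We prepare every atom in the same state $\rho(0)$ on the cycle and leave the drives constant. Let $\tau=2\pi/\omega$ and $o(t)=\operatorname{tr}[O\rho(t)]$. The record is demodulated over its first and last periods:

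$$\hat\varphi(t)=\frac{\omega}{\int_0^\tau\dot o^2\,dt'}\int_t^{t+\tau}\dot o\,\Big(\frac{dY}{\sqrt{\eta\gamma N}}-o\,dt'\Big),\qquad \Theta=\hat\varphi(T-\tau)-\hat\varphi(0). \tag{11}$$

**Theorem 2.** Consider any exponentially stable cycle of Eq. (2) with nonconstant $o(t)$ and $G\ne0$. For every $\eta>0$ and $\nu\ge0$, to leading order in $N$ at fixed $T$,

$$\Omega_{\min}=\frac1{|G|}\sqrt{\frac{D}{NT}}\,\big[1+O(T^{-1/2})\big]. \tag{12}$$

The detector parameters enter only the $O(T^{-1/2})$ correction.

The signal phase grows as $T$ and the atomic phase noise as $\sqrt T$, whereas the detector error does not grow. This is the precise sense in which a CTC is insensitive to background noise. The proof does not use the special choice of parameters in Eq. (1). It also holds for finitely many velocity classes, so it applies to stable cycles of a thermal gas.

Combining Theorems 1 and 2 gives our main result. In the successive limits $N\to\infty$, $T\to\infty$, $\omega_0\to\infty$, $\epsilon\to0$,

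$$\boxed{\ \Omega_{\min}\sqrt{\frac{N_RT}{\gamma}}\ \longrightarrow\ K=1+2q^2+\frac{(\delta-\frac12-q^2)^2}{\delta}\ } \tag{13}$$

Since $K\to1$ as $\delta\to\frac12$ and $q\to0$, we can prescribe any tolerance $\alpha>0$. There is then one finite choice of $(\Omega,\Omega_{\rm LO},\Delta,V)$ for which, for **every** detector and all sufficiently long $T$, the large-$N$ sensitivity obeys

$$\Omega_{\min}\le(1+\alpha)\sqrt{\gamma/(N_RT)}.$$

The approach to the limit is fast:

| $\delta$ | $q^2$ | Rydberg fraction $n$ | $\kappa$ | $K$ |
|---|---|---|---|---|
| 0.49 | 0.005 | 0.010 | 1.02 | 1.010 |
| 0.45 | 0.025 | 0.050 | 1.12 | 1.063 |
| 0.45 | 0.150 | 0.199 | 1.67 | 1.389 |

By Eq. (4), no receiver with the same $\gamma$, $N_R$, $T$, and $\eta$ can improve on this by more than $K/\sqrt{1-\eta}$. For the second row and $\eta=10^{-3}$, that margin is about 6%. By Eq. (5), a noninteracting receiver with the same detector is worse by a factor of at least 14.8.

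The cycle also rejects technical drifts. Changes of $\Delta$, $V$, and $\gamma$ preserve the reflection $|2\rangle\to-|2\rangle$ of the averaged equations, while the phase mode is odd under it. In the averaged dynamics, arbitrary time dependence of these three parameters therefore leaves the phase unchanged. In the full dynamics,

$$\partial_\Delta\omega,\ \partial_V\omega,\ \partial_\gamma\omega=O(1/\omega_0). \tag{14}$$

Laser amplitude drifts enter through $\partial_\Omega\omega\to\sqrt\epsilon/2$, which is small compared with $G$.

The sensing point of Ref. [7] has no such protection. There the two lasers have equal Rabi frequencies and equal detunings. With real couplings, equal interaction coefficients, and a common Doppler shift, the state $|r\rangle-|s\rangle$ decouples. The MW field then enters only through $\Delta-\Omega_m/2$, so a laser drift exactly mimics a signal.

To convert to field units, take a dipole moment $\mu=4\times10^3ea_0$, representative of the Rb $90S_{1/2}$–$90P_{3/2}$ transition used in Ref. [7]. Then

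$$E_{\min}=\frac{\hbar\Omega_{\min}}{\mu}\approx31\ {\rm pV\,cm^{-1}\,s}\times K\sqrt{\frac{\gamma}{N_RT}}. \tag{15}$$

At their linewidth $\gamma=2\pi\times19$ MHz and for $\eta\ll1$, Eq. (4) shows that their best value of 0.6 nV/cm requires $N_RT\gtrsim3\times10^5$ s. That field also corresponds to a laser drift of only about 1.5 Hz. For a narrow-line ensemble with $\gamma=2\pi\times10$ kHz and $N_R=5\times10^5$, the second row of the table gives about 12 pV/cm in one second, with atomic noise included. This number evaluates the asymptotic formula and benefits from the smaller linewidth. The comparison at equal resources is the one given by Eqs. (4), (5), and (13).

***Conclusion and discussion.***— We have constructed a stable CTC in a MW-dressed Rydberg gas and calculated its quantum phase noise. Phase readout makes the long-time sensitivity independent of the detector. The remaining noise can be brought arbitrarily close to $\sqrt{\gamma/(N_RT)}$, which is the ultimate limit when little of the emission is collected.

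The result has four limitations.

1. It is asymptotic. We give no explicit thresholds for $N$, $\omega_0$, or $\epsilon$, and phase slips at finite $N$ and very long times are not covered.
2. Optimality is per Rydberg atom. In terms of the total atom number, the third row of the table gives $3.1\sqrt{\gamma/(NT)}$.
3. Theorem 1 assumes all-to-all interactions, no Doppler broadening, and $\omega_0\gg V\gg\gamma$. This favors narrow-line ensembles over the hot vapor of Ref. [7]. The SM gives $K$ for a velocity distribution, but we have not proved stability for a broad one.
4. Fluctuations of the MW field itself, from blackbody radiation or the local oscillator, act as a signal and must be added. They are also absent from the model of Ref. [7].

## Supplementary Material

### S1. Proof of Proposition 1

**(a)** We use the purification argument of Ref. [15]. Let $|\pm\rangle=(|r\rangle\pm|s\rangle)/\sqrt2$ and $\gamma'=(1-\eta)\gamma$. The unobserved decay has jump operators $L_{j\pm}=\sqrt{\gamma'}\,|g\rangle\langle\pm|_j$. The signal Hamiltonian is $\theta H'$, with

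$$H'=\frac1{2\gamma'}\sum_j\big(L_{j+}^\dagger L_{j+}-L_{j-}^\dagger L_{j-}\big).$$

Represent the signal and the unobserved decay during $dt$ by the Kraus operators

$$M_0=1-\Big(i\theta H'+\frac12\sum L^\dagger L\Big)dt,\qquad M_{j\pm}=e^{\pm i\theta/2\gamma'}L_{j\pm}\sqrt{dt}.$$

The phases do not change the channel. All other operations are $\theta$-independent isometries on a larger space. To order $dt$,

$$\sum M^\dagger\partial_\theta M=0,\qquad \sum\partial_\theta M^\dagger\,\partial_\theta M=\frac{dt}{4\gamma'}\sum_jP_j .$$

The first identity makes the contributions of different time steps to the derivative $\partial_\theta\Psi$ of the purified state orthogonal. The second then gives $\|\partial_\theta\Psi\|^2=N_RT/(4\gamma')$. The quantum Fisher information is at most $4\|\partial_\theta\Psi\|^2$, and the Cramér–Rao inequality gives Eq. (4).

**(b)** Split a traceless Hermitian matrix $\xi$ into its ground element $\xi_{gg}$, its optical coherence vector $\xi_c$, and its Rydberg block $\xi_R$. With the Hilbert–Schmidt norm,

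$$\operatorname{tr}(\xi\,\mathcal D\xi)=-\gamma\big(\xi_{gg}^2+|\xi_c|^2+\|\xi_R\|^2\big). \tag{S1}$$

Take $\xi=\partial_\theta\rho$. It obeys $\dot\xi=-i[h,\xi]+\mathcal D\xi+b$ with $\xi(0)=0$. Put $a^2=|\xi_c|^2+\|\xi_R\|^2$.

Positivity of $\rho$ gives $|\rho_c|^2\le n_R(1-n_R)$ and $\|b_R\|^2=2|\langle+|\rho|-\rangle|^2\le n_R^2/2$. Therefore

$$\operatorname{tr}(\xi b)\le|\xi_c||\rho_c|+\|\xi_R\|\|b_R\|\le a\sqrt{n_R},\qquad \frac12\frac{d}{dt}\|\xi\|^2\le-\gamma a^2+a\sqrt{n_R}.$$

Integration and the Cauchy–Schwarz inequality give $\int a^2dt\le\gamma^{-2}\int n_R\,dt$.

For $\Theta=\int f\,dY$ we have $|\operatorname{tr}(O\xi)|\le2a$, so

$$|\partial_\theta\langle\Theta\rangle|^2\le\frac{4\eta N_RT}{\gamma}\int f^2dt,\qquad \operatorname{Var}\Theta\ge(1-\eta+\nu)\int f^2dt .$$

Their ratio gives Eq. (5). ∎

### S2. Averaged equations

Write Eq. (2) at $\theta=0$ as $\dot\rho=\omega_0\mathcal A\rho+F(\rho)$, with $\mathcal A\rho=-i[S,\rho]$. The map $F$ does not depend on $\omega_0$. It involves the basis only through $\sigma_{gg}=1-P$, and its Hamiltonian is $(\Delta+Vn_R)\sigma_{gg}$ up to a constant.

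In the frame rotated by $U_\phi=e^{-i\phi S}$, the ground state is $\sqrt{1-\epsilon}\,|0\rangle+\sqrt\epsilon\sum_au_a|a\rangle$, with $u=(\cos\phi,-\sin\phi)$. Let $\Pi=|1\rangle\langle1|+|2\rangle\langle2|$ and $X_a=|a\rangle\langle0|+|0\rangle\langle a|$. Then

$$\sigma_{gg}=\big[1-\epsilon-(1-\tfrac32\epsilon)\Pi\big]+\sqrt{\epsilon(1-\epsilon)}\sum_au_aX_a+\epsilon\big(uu^{\mathsf T}-\tfrac12\Pi\big).$$

The three terms are the harmonics 0, 1, and 2 in $\phi$. Since $n_R=1-\operatorname{tr}(\sigma_{gg}\rho)$, its average is $\epsilon+(1-\frac32\epsilon)n$.

Averaging the Hamiltonian harmonic by harmonic, with $\overline{u_au_b}=\delta_{ab}/2$, gives

$$\bar H=\delta\,\Pi-\kappa\sum_a(\operatorname{Re}m_a)X_a+O(\kappa\epsilon),$$

where $\delta$ is given by Eq. (7). The remainder is linear in $\rho$ and independent of $\delta$. The averaged dissipator describes decay from $|1\rangle,|2\rangle$ to $|0\rangle$, up to a linear map of order $\epsilon$. This yields Eq. (6), and substitution verifies Eq. (8).

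For every $\epsilon$, the averaged field $\bar F$ commutes with rotations. It also commutes with the reflection $|2\rangle\to-|2\rangle$, which only sends $\phi\to-\phi$. At a reflection-symmetric state, its Jacobian $\bar J$ therefore splits into two real four-dimensional blocks. The even block acts on $(m_1,R_{11},R_{22})$ and the odd block on $(m_2,R_{21})$.

### S3. Existence and stability

**Even block.** Write $m_1=x+iy$. Equation (7) gives $\partial\delta/\partial n=-\mathcal U$, with $\mathcal U=V(1-\frac32\epsilon)^2$. We first treat $\mathcal U$ as a free parameter in Eq. (6).

At the solution (8), a perturbation of $R_{22}$ decays autonomously at rate 1. The block for $(x,y,R_{11})$ is

$$\begin{pmatrix}-\frac12&\delta&-\mathcal Uy\\ \frac1{4\delta}&-\frac12&(\mathcal U-2\kappa)x\\ 2\kappa y&2\kappa x&-1\end{pmatrix}.$$

Using $y=x/2\delta$, $\kappa x=q$, and $\kappa x^2=n\delta$, the characteristic polynomial of the whole even block is

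$$(\lambda+1)^2\Big[\lambda^2+\lambda+4q^2+\mathcal U\,\frac{n(1-4\delta^2)}{2\delta}\Big]. \tag{S2}$$

Now restore the $O(\epsilon)$ terms. At fixed $\delta$, which corresponds to $\mathcal U=0$, the determinant is $4q^2\neq0$. The implicit function theorem gives an even stationary state $\rho_*$ within $O(\epsilon)$ of Eq. (8). We choose $\Delta$ so that Eq. (7) holds at $\rho_*$.

Stability needs care because $\mathcal U\to\infty$ as $\epsilon\to0$. The dependence of $\delta$ on $n$ adds to the Jacobian the rank-one map

$$\xi\mapsto\mathcal U\,i[\Pi,\rho_*]\operatorname{tr}(\Pi\xi).$$

The characteristic polynomial is thus $p_\epsilon(\lambda)+\mathcal U\,Q_\epsilon(\lambda)$, where $p_\epsilon$ and $Q_\epsilon$ are within $O(\epsilon)$ of the corresponding parts of Eq. (S2). The cubic coefficient of $Q_\epsilon$ vanishes exactly, because $\operatorname{tr}(\Pi[\Pi,\rho_*])=0$.

For $\delta<\frac12$, $Q_0$ is a positive multiple of $(\lambda+1)^2$. Dividing by $\mathcal U$ and applying Rouché's theorem shows that two roots tend to $-1$. The sum of all four roots is $-3+O(\epsilon)$, and their product tends to $+\infty$. The other two roots are therefore complex conjugates with real part tending to $-\frac12$.

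**Odd block.** This block does not contain $\mathcal U$. At $\epsilon=0$ it reads

$$\begin{aligned}\dot m_2&=-(i\delta+\tfrac12)m_2-iqR_{21}+i\kappa(1-n)\operatorname{Re}m_2,\\ \dot R_{21}&=-R_{21}-iqm_2+i\kappa m_1^*\operatorname{Re}m_2 .\end{aligned} \tag{S3}$$

The variable $\operatorname{Im}R_{21}$ decays autonomously at rate 1. The block for $(\operatorname{Re}m_2,\operatorname{Im}m_2,\operatorname{Re}R_{21})$ is

$$\begin{pmatrix}-\frac12&\delta&0\\ (\frac14+q^2)/\delta&-\frac12&-q\\ q/2\delta&q&-1\end{pmatrix},$$

with characteristic polynomial $\lambda(\lambda+1)^2$.

For small $\epsilon$, three odd eigenvalues stay near $-1$. The fourth is exactly zero by rotational symmetry, with eigenvector $\mathcal A\rho_*$. Hence $\bar J$ has a simple zero eigenvalue, and all its other eigenvalues lie in the open left half-plane.

### S4. Phase diffusion

Let $z_*$ be the left null vector of $\bar J$, normalized by $\operatorname{tr}(z_*\mathcal A\rho_*)=1$. It is odd and continuous in $\epsilon$, so we compute it at $\epsilon=0$.

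Put $\zeta=\frac12+q^2+i\delta$. Equation (S3) gives

$$\frac{d}{dt}(m_2-iqR_{21})=-\zeta m_2+\kappa\big[i(1-n)+qm_1^*\big]\operatorname{Re}m_2 .$$

Equation (8) gives

$$\operatorname{Re}\frac{i(1-n)+qm_1^*}{\zeta}=\frac\delta\Lambda=\frac1\kappa. \tag{S4}$$

It follows that $\operatorname{Re}[(m_2-iqR_{21})/\zeta]$ is conserved. On the rotation mode $(m_2,R_{21})=(m_1,n)$ its value is $C^{-1}=q\delta/(\Lambda|\zeta|^2)$. Therefore

$$z_*=|w\rangle\langle2|+|2\rangle\langle w|,\qquad |w\rangle=\frac{C}{2\zeta}\big(|0\rangle-iq|1\rangle\big).$$

At $\epsilon=0$ the jump operators may be taken as $|0\rangle\langle1|$ and $|0\rangle\langle2|$, and $\rho_*$ is supported on the span of $|0\rangle,|1\rangle$. On that span,

$$[z_*,|0\rangle\langle1|]=\langle w|0\rangle\,|2\rangle\langle1|,\qquad [z_*,|0\rangle\langle2|]=-|0\rangle\langle w| .$$

Using $2qy=n$ and $1-n+q^2n=|\zeta|^2/\Lambda$, we obtain

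$$\operatorname{tr}[\rho_*\Gamma(z_*)]=\frac{C^2}{4|\zeta|^2}\big[n+(1-n+q^2n-2qy)\big]=\frac{C^2}{4\Lambda}=\frac1{4n}\Big(\frac{|\zeta|^2}{\delta}\Big)^2. \tag{S5}$$

This equals $K^2/4n$.

*Velocity classes.* Suppose $\delta$ varies between classes, and let $\langle\cdot\rangle$ denote their average. The field $q=\kappa\langle\operatorname{Re}m_1\rangle$ is common to all classes, and self-consistency reads $\kappa\langle\delta/\Lambda\rangle=1$. The first equality in Eq. (S4) holds class by class, so $\langle\operatorname{Re}[(m_2-iqR_{21})/\zeta]\rangle$ is conserved. The same calculation gives

$$K^{-1}=\frac{\big|\langle n\,\delta/|\zeta|^2\rangle\big|}{\langle n\rangle}.$$

This expression describes a receiver only where the corresponding solution is stable.

### S5. Completion of Theorem 1

Fix a small $\epsilon$ and let $e=1/\omega_0$. We use a standard averaging argument. Over a time $2\pi e(1-ae)$, with $a$ bounded, the flow of Eq. (2) displaces a state $\rho$ by

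$$2\pi e\,\big[\bar F(\rho)-a\,\mathcal A\rho+O(e)\big],$$

with a remainder that is smooth in $(\rho,a,e)$.

Restrict $\rho-\rho_*$ to the range of $\bar J$. Because the zero eigenvalue is simple, the derivative of the bracket with respect to $(\rho,a)$ is invertible at $(\rho_*,0)$ and $e=0$. The implicit function theorem gives a periodic orbit with $\rho(0)=\rho_*+O(e)$ and $a=O(e)$. Thus $\omega=\omega_0+O(e)$.

The monodromy matrix is $1+2\pi e[\bar J+O(e)]$. One multiplier equals 1, and by S3 all others lie inside the unit circle. Over one period,

$$\rho(t)=U_\phi\rho_*U_\phi^\dagger+O(e),\qquad z(t)=U_\phi z_*U_\phi^\dagger+O(e),\qquad \phi=\omega_0t .$$

The orbit consists of density matrices. Indeed, with $n_R(t)$ prescribed in the Hamiltonian, Eq. (2) is a linear Lindblad equation. It is strictly contracting by Eq. (S1), so its periodic solution is a limit of density matrices.

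The rotational average of $\sigma_{rs}+\sigma_{sr}$ is $\sqrt{1-\epsilon}\,S$. Hence $G\to\frac12\sqrt{1-\epsilon}$ as $\omega_0\to\infty$.

In the same limit, $D$ tends to the rotational average of $\operatorname{tr}[\rho_*\Gamma(z_*)]$ taken with the rotated jump operators. This average tends to Eq. (S5) as $\epsilon\to0$, and $\overline{n_R}\to n$. This proves Theorem 1. ∎

In these limits $o(t)\to(q/\Lambda)\sin\omega_0t$, so Theorem 2 applies to this cycle. For $v=\Delta,V,\gamma$, first-order perturbation theory gives

$$\partial_v\omega=\overline{\operatorname{tr}(z\,\partial_vF)}=\operatorname{tr}[z_*\partial_v\bar F(\rho_*)]+O(e).$$

The trace vanishes because $z_*$ is odd and $\partial_v\bar F(\rho_*)$ is even. This proves Eq. (14).

### S6. Proof of Theorem 2

We first justify linearizing the quantum fluctuations; see Ref. [17] for related central limit theorems. Let $\Psi$ be a purification of the initial state together with the vacuum input fields, and write $\|X\|_\Psi=\|X\Psi\|$.

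For a single-atom Hermitian matrix $A$, set $\hat A=N^{-1}\sum_jA_j$. The quantum Langevin equation [18] is exactly

$$d\hat A=\Big(\widehat{\ell^\dagger A}-\frac V2\big\{\hat P,\widehat{i[P,A]}\big\}\Big)dt+dM_A ,$$

where $\ell=-i[h,\cdot]+\mathcal D$ is the noninteracting Lindblad generator. The noise term is $dM_A=\sum_kdB_k^\dagger[\hat A,L_k]+{\rm H.c.}$, summed over the $2N$ decay channels. The Itô isometry gives, also for time-dependent $A$,

$$\Big\|\int dM_A\Big\|_\Psi^2=\frac1N\int\big\langle\widehat{\Gamma(A)}\big\rangle\,dt. \tag{S6}$$

Choose a Hermitian basis $A_i$, and let $f_i$ be the deviation of $\hat A_i$ from its MF value. The drift of $f_i$ is the linearized MF drift plus a quadratic form in the $f$'s. Each $f_i$ has operator norm bounded independently of $N$.

Define $a_1=\max\|f_i\|_\Psi$ and $a_2=\max\|f_if_l\|_\Psi$. For a product initial state, $a_1(0)=O(N^{-1/2})$ and $a_2(0)=O(N^{-1})$. Equation (S6) and Grönwall's inequality give $a_1=O(N^{-1/2})$ on $[0,T]$.

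For $f_if_l$, the Itô product rule gives a drift of norm at most ${\rm const}\times(a_2+N^{-1})$, since the leftmost factor of each cubic term is bounded. Its noise coefficients satisfy

$$[f_if_l,L_k]=[f_l,L_k]f_i+[f_i,L_k]f_l+O(N^{-2}),$$

and each commutator on the right has norm $O(N^{-1})$. Hence $\sum_k\|[f_if_l,L_k]\|_\Psi^2=O(N^{-2})$. A second application of Grönwall's inequality gives $a_2=O(N^{-1})$.

Now take $\theta=\vartheta/\sqrt N$. Let $\hat\xi$ be the deviation of the collective density matrix from the unperturbed cycle. At fixed $T$, up to an error $O(N^{-1})$ in $\|\cdot\|_\Psi$,

$$d\hat\xi=J(t)\hat\xi\,dt+\theta\,b(t)\,dt+dM .$$

Decompose $\hat\xi=\varphi\,\dot\rho/\omega+\hat\xi_\perp$, with $\varphi=\operatorname{tr}(z\hat\xi)$. Then

$$d\varphi=\theta\operatorname{tr}(zb)\,dt+dM_z .$$

By Eqs. (9) and (S6), as $N\to\infty$ the increment $\sqrt N[\varphi(T)-\varphi(0)]$ has mean $\vartheta[GT+O(1)]$ and variance $DT+O(1)$.

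The transverse propagator decays exponentially, so $\sqrt N\hat\xi_\perp$ is bounded in $\|\cdot\|_\Psi$ uniformly in time in this linear equation. In Eq. (11), the longitudinal part gives an average of $\varphi$ over one period with the normalized weight $\dot o^2/\int_0^\tau\dot o^2dt$.

The remaining contributions to $\sqrt N\Theta$ come from $\hat\xi_\perp$, from the change of $\varphi$ within each window, and from $dW$. Each is bounded independently of $T$. For example, $dW$ contributes in each window the variance

$$\frac{(1+\nu)\,\omega^2}{\eta\gamma\int_0^\tau\dot o^2dt}.$$

The triangle inequality bounds their total effect, whatever their correlations. Consequently

$$\lim_{N\to\infty}\sqrt N\langle\Theta\rangle=\vartheta\,[GT+O(1)],\qquad \lim_{N\to\infty}\sqrt{N\operatorname{Var}\Theta}=\sqrt{DT}+O(1).$$

Equating the mean shift with the standard deviation gives Eq. (12). For finitely many velocity classes, the same argument applies with one set of collective operators per class. ∎
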